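\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,thmtools,thm-restate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{Near-Optimal Adaptive Lower Bounds for Learning Graph States\\ with Product Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ouyang and Tomamichel showed that an $n$-qubit graph state of degree $d$ can be identified from $O(d^2\log n)$ copies by measuring each qubit separately, and asked whether the quadratic dependence on $d$ is necessary. This was known only for non-adaptive Pauli measurements. For adaptive learners the best lower bound was $\Omega(d\log n)$. We show that $\Omega(d^2\log n/\log d)$ copies are necessary for adaptive learners with arbitrary product measurements, for maximum degree $d\le\sqrt n$ and for $d$-regular graphs with $d\le n^{1/3}$. This is optimal up to a factor of $\log d$. For non-adaptive learners we prove the tight bound $\Theta(d^2\log(2n/d))$ for every maximum degree $d$, even when each copy is measured in an arbitrary entangled basis. We also give an $\Omega(d^{3/2}\log(2n/d)/\sqrt{\log d})$ bound for adaptive separable measurements.
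\end{abstract}

\section{Introduction}

Learning a graph state is a quantum form of graph reconstruction. A hidden graph $G$ on $[n]$ defines the state
\[
\ket G=2^{-n/2}\sum_{z\in\F^n}(-1)^{e_G(z)}\ket z,
\]
where $e_G(z)$ is the number of edges inside the support of $z$ \cite{HEB04}. A learner receives copies of $\ket G$, measures them, and must output $G$ with probability at least $2/3$. Its cost is the number of copies.

When $G$ has maximum degree $d$, Bell measurements on pairs of copies solve the problem with $O(d\log n)$ copies \cite{MS22}, and no measurement does better \cite{OT22}. Joint measurements on two copies are hard to implement, which motivates the following weaker models. Each of them measures one copy at a time.

\begin{itemize}\itemsep0em
\item \emph{Product measurements:} one arbitrary single-qubit POVM is chosen for each qubit. A \emph{Pauli setting} is the special case in which each qubit is measured in the $X$, $Y$ or $Z$ basis.
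\item \emph{Pauli measurements with feed-forward:} the qubits are measured one by one in Pauli bases, and the next qubit and basis may depend on earlier outcomes in the same copy. We allow, more generally, any POVM whose elements are multiples of tensor products of $n$ Pauli eigenprojectors.
\item \emph{Separable measurements:} each POVM element is a nonnegative combination of projectors onto product states. This includes all protocols that use single-qubit operations and classical communication.
\item \emph{Single-copy measurements:} any POVM on the $n$ qubits.
\end{itemize}
A learner is \emph{adaptive} if the measurement of a copy may depend on the outcomes of earlier copies.

\paragraph{The Question of Ouyang and Tomamichel.}
Ouyang and Tomamichel \cite{OT22} learn $d$-regular graph states from $O(d^2\log n)$ copies with non-adaptive Pauli settings. They ask whether the quadratic dependence on $d$ is necessary for product measurements, and whether adaptivity helps. De Francesco \cite{DF26} recently proved a matching lower bound for \emph{non-adaptive Pauli settings} when $d^3\ln n\le n$. He also showed that adaptivity can remove almost a whole factor of $d$ on bipartite graphs of small diameter. He leaves open the adaptive rate on general regular graphs, and the effect of feed-forward, non-Pauli bases and larger degrees. To our knowledge, no adaptive lower bound above $\Omega(d\log n)$ was known for sparse graphs.

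\subsection{Results}

Let $\cG_{n,d}$ be the set of graphs on $[n]$ of maximum degree at most $d$. Throughout, $d_0$ is a sufficiently large absolute constant. For $d<d_0$ the known upper and lower bounds already agree up to a constant. Our main result is that adaptivity and non-Pauli bases together save at most a factor of $\log d$ on sparse graphs.

\begin{restatable}[Adaptive Lower Bound]{theorem}{Main}\label{thm:main}
Let $d_0\le d\le n$. An adaptive learner for $\cG_{n,d}$ that uses product measurements, or Pauli measurements with feed-forward, needs
\[
\Omega\left(\min\left\{\frac{d^2}{\log d},\ d\sqrt n\right\}\cdot\log\frac{2n}{d}\right)
\]
copies. For $d\le\sqrt n$ this is $\Omega(d^2\log n/\log d)$.
\end{restatable}

Thus the exponent of $d$ in \cite{OT22} is optimal. We do not determine whether an adaptive learner can save the remaining factor of $\log d$. For non-adaptive learners we show that nothing can be saved, even by entangling the qubits of a copy.

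\begin{restatable}[Tight Non-Adaptive Bound]{theorem}{NonAdaptive}\label{thm:na}
Let $d_0\le d\le n$. A non-adaptive learner for $\cG_{n,d}$ that uses arbitrary single-copy measurements needs $\Omega(d^2\log(2n/d))$ copies.
\end{restatable}

The algorithm of \cite{OT22}, as extended to $\cG_{n,d}$ in \cite{DF26}, uses $O(d^2\ln(en/d)+d\ln n)$ copies, so Theorem~\ref{thm:na} is tight for every $d$. For $\cG_{n,d}$, it removes the restrictions on bases and degree in \cite{DF26}. At $d=n$ it recovers the $\Omega(n^2)$ bound of \cite{ABDY23,AS26}.

Theorem~\ref{thm:main} does not cover feed-forward between non-Pauli measurements. In that model we still obtain a polynomial separation from Bell measurements.

\begin{restatable}[Separable Measurements]{theorem}{Separable}\label{thm:sep}
Let $d_0\le d\le n$. An adaptive learner for $\cG_{n,d}$ that uses separable measurements needs $\Omega(d^{3/2}\log(2n/d)/\sqrt{\log d})$ copies.
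\end{restatable}

Both adaptive bounds persist under the exact regularity promise of \cite{OT22,DF26}.

\begin{restatable}[Regular Graphs]{theorem}{Regular}\label{thm:reg}
Let $d_0\le d\le n^{1/3}$ with $nd$ even. An adaptive learner for the $d$-regular graphs on $[n]$ needs $\Omega(d^2\log n/\log d)$ copies in the models of Theorem~\ref{thm:main}, and $\Omega(d^{3/2}\log n/\sqrt{\log d})$ copies with separable measurements.
\end{restatable}

\paragraph{Paper Overview.} Section~\ref{sec:prelim} contains notation and two lemmas used throughout. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, beginning with an overview. Theorems~\ref{thm:na}, \ref{thm:sep} and~\ref{thm:reg} are proved in Sections~\ref{sec:na}, \ref{sec:sep} and~\ref{sec:reg}.

\subsection{Other Related Works}

Arbitrary stabilizer states can be learned from $O(n)$ copies with adaptive single-copy measurements that entangle the qubits of a copy \cite{BEGMS26}. Theorem~\ref{thm:main} at $d=n$ shows that product measurements need $\Omega(n^{3/2})$ copies. Up to logarithmic factors, this dense case also follows from the estimate of Ghosh, Hangleiter and Helsen \cite{GHH25} on the geometric entanglement of uniformly random graph states. The use of geometric entanglement to limit local state discrimination goes back to \cite{HMMOV06}, and \cite{DF26} suggests it as a route to adaptive lower bounds. We follow that route for Theorem~\ref{thm:sep}. The nearly quadratic bound uses a different argument.

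Our main combinatorial statement concerns the ranks of all principal submatrices of a random graph. It is related to work on the minrank of random graphs \cite{GRW18} and on their vertex-minors \cite{AFFMP26}. Exposing rows one at a time, as we do, is a standard way to bound the rank of a sparse random matrix (see e.g.\ \cite{DGM21}).

\section{Preliminaries}\label{sec:prelim}

Ranks and kernels are over $\F$, and $\log$ has base two. We write $A$ for the adjacency matrix of $G$. For $D\subseteq S\subseteq[n]$, let $M(S,D)$ be the principal submatrix $A[S,S]$ with its diagonal set to $1$ on $D$. The \emph{Pauli nullity} of $G$ is
\[
\nu(G)=\max_{D\subseteq S\subseteq[n]}\dim\ker M(S,D).
\]

Label $I,X,Z,Y$ by $(0,0),(1,0),(0,1),(1,1)\in\F^2$, and write $\sigma_a$ for the matrix with label $a$. The stabilizer formalism gives
\begin{equation}\label{eq:stab}
\ket G\bra G=2^{-n}\sum_{c\in C}\varepsilon(c)\bigotimes_v\sigma_{c_v},
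\qquad C=\left\{\big(x_v,(Ax)_v\big)_{v\in[n]}:x\in\F^n\right\},
\end{equation}
with signs $\varepsilon(c)=\pm1$. Note that $C$ is a linear subspace of $(\F^2)^n$.

For ease of notation, POVMs have finitely many outcomes and no zero elements. For a POVM $\mathcal M=\{E_o\}$ on $n$ qubits, define
\[
q(o)=2^{-n}\operatorname{tr}E_o,\qquad w_G(o)=\frac{\bra GE_o\ket G}{q(o)},\qquad \chi(G,\mathcal M)=\sum_oq(o)\,w_G(o)^2.
\]
Here $q$ is the outcome distribution of the maximally mixed state. Since $\sum_oq(o)w_G(o)=1$, we have $\chi(G,\mathcal M)\le\max_ow_G(o)$.

\subsection{Useful Lemmas}

The first lemma turns a bound on $\chi$ that holds for every allowed measurement into an adaptive lower bound.

\begin{lemma}[Counting]\label{lem:count}
Let $\cF$ be a family of graphs with $\chi(G,\mathcal M)\le2^\beta$ for every $G\in\cF$ and every allowed measurement $\mathcal M$. Then an adaptive learner for $\cF$ needs at least $(\log|\cF|-2)/\beta$ copies.
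\end{lemma}
\begin{proof}
Suppose the learner uses $T$ copies. Let $Q$ be the law of its coins and outcomes when every copy is maximally mixed. On input $\ket G$, the law has density $\Lambda_G=\prod_{t\le T}w_G(o_t)$ with respect to $Q$, where the $t$-th factor refers to the $t$-th measurement. Conditioning on the past at each step gives $\EX_Q[\Lambda_G^2]\le2^{\beta T}$. By Cauchy--Schwarz, $(2/3)^2\le2^{\beta T}\,Q[\text{the output is }G]$. Summing over $G\in\cF$ gives $\frac49|\cF|\le2^{\beta T}$.
\end{proof}

The second lemma supplies random graphs of bounded degree. Let $p=d/(8n)$ and $G\sim G(n,p)$. Let $U$ be the set of vertices of degree greater than $d$, and let $Y=\sum_{v\in U}\deg(v)$. Deleting all edges that meet $U$ gives a graph $G^-\in\cG_{n,d}$. Call $G$ \emph{typical} if $Y\le n/d$ and $G^-$ has at least $nd/40$ edges. Put
\[
b_{n,d}=\frac{nd}{40}\log\frac{8n}{d}.
\]

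\begin{lemma}[Trimming]\label{lem:trim}
Let $d\le n$ be sufficiently large. Then $\EX[Y]\le ne^{-d/4}$, and $G$ is typical with probability at least $0.95$. Moreover, $\prob[G\text{ is typical and }G^-=H]\le2^{-b_{n,d}}$ for every graph $H$.
\end{lemma}
\begin{proof}
If $X$ is the degree of a vertex, then $\EX[X\mathbf 1(X>d)]\le2^{-d}\EX[4^X]\le2^{-d}e^{3d/8}\le e^{-d/4}$. By Markov's inequality and a Chernoff bound, with probability at least $0.95$ we have $Y\le n/d$ and $G$ has at least $nd/20$ edges. At most $Y$ edges are deleted, so $G$ is then typical. Finally, $G^-=H$ implies $H\subseteq G$. If $H$ has at least $nd/40$ edges, this has probability at most $p^{nd/40}=2^{-b_{n,d}}$.
\end{proof}

\section{Adaptive Lower Bound}\label{sec:main}

\subsection{Technical Overview}

A Pauli setting measures a set $S$ in the $X$ or $Y$ basis and all other qubits in the $Z$ basis. It reveals at most $\dim\ker M(S,D)$ bits, where $D$ is the set of $Y$ qubits. This observation underlies \cite{DF26}, where the nullity is bounded on average for each fixed setting. An adaptive learner may tailor its measurement to $G$. We therefore need graphs for which \emph{every} measurement is uninformative. There are two steps.

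\paragraph{Removing non-Pauli bases.}
The quantity $\chi$ is a sum over pairs $(c,c')$ of stabilizers. For a Pauli setting only the terms with $c,c'$ in one kernel survive, while other bases produce cross terms. We sum first over $c$ with the difference $e=c+c'$ fixed, and then over $e$. In each of the two sums, the weights on each qubit are dominated by a mixture of two-element subsets of $\F^2$. Such subsets correspond to Pauli settings, so each sum is at most $2^{\nu(G)}$.

\paragraph{Controlling all Pauli settings at once.}
There are $3^n$ settings, whereas a random graph has nullity $K(n/d)\log d$ with probability at least $\exp(-O(K^2n\log^2d/d))$, because of large independent sets. So a single tail bound for all settings cannot work, and the bound must improve with $|S|$. We consider a setting of maximum nullity. Maximality forces half of the rows in \emph{any} set $B\subseteq S$ to be linearly dependent on the others, when restricted to the kernel of $S\setminus B$. If the kernel is spread over $S$, we take $B$ small, and each dependent row is very unlikely. If a large part of it is supported on half of $S$, we take $B$ to be the other half, and there are many dependent rows. In both cases the probability is small enough for a union bound over sets of size $|S|$.

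\subsection{From Product Measurements to Pauli Settings}

\begin{lemma}\label{lem:box}
For each vertex $v$, let $g_v:\F^2\to[0,1]$ satisfy $\sum_ag_v(a)\le2$. Then
\[
\sum_{c\in C}\prod_vg_v(c_v)\le2^{\nu(G)}.
\]
\end{lemma}
\begin{proof}
The sum is linear in each $g_v$. The extreme points of the allowed set of functions are the indicators of sets with at most two elements. Each such set lies in a coset of a line $\{0,a_v\}$ with $a_v\ne0$. A nonempty intersection of $C$ with a product of cosets is a translate of $C\cap\prod_v\{0,a_v\}$, so it suffices to bound the size of this subspace.

The condition $c_v\in\{0,a_v\}$ says that $x_v=0$, $(Ax)_v=0$ or $(Ax)_v=x_v$, according as $a_v$ labels $Z$, $X$ or $Y$. The solutions $x$ form the kernel of $M(S,D)$, where $S$ is the set of $X$ and $Y$ vertices and $D$ is the set of $Y$ vertices.
\end{proof}

\begin{lemma}[Product Measurements]\label{lem:product}
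For every graph $G$ and every product measurement $\mathcal M$, we have $\chi(G,\mathcal M)\le4^{\nu(G)}$. For a Pauli measurement with feed-forward, $\chi(G,\mathcal M)\le2^{\nu(G)}$.
\end{lemma}
\begin{proof}
In the second case, each POVM element is a multiple of some $\bigotimes_v(I\pm\sigma_{a_v})/2$. By \eqref{eq:stab}, $w_G(o)$ is then a signed sum over $C\cap\prod_v\{0,a_v\}$, which is at most $2^{\nu(G)}$ by Lemma~\ref{lem:box}.

In the first case, write the POVM elements on qubit $v$ as $q_v(o_v)\sum_{a\in\F^2}r_{v,a}(o_v)\sigma_a$ with $r_{v,0}=1$. Then $q=\prod_vq_v$. Positivity gives $\sum_{a\ne0}r_{v,a}^2\le1$, and completeness gives $\EX_{q_v}[r_{v,a}]=0$ for $a\ne0$. By \eqref{eq:stab}, $w_G(o)=\sum_{c\in C}\varepsilon(c)\prod_vr_{v,c_v}(o_v)$. Put $\Gamma_v(a,a')=\EX_{q_v}[r_{v,a}r_{v,a'}]$. Since $C$ is linear,
\begin{equation}\label{eq:two}
\chi(G,\mathcal M)\le\sum_{e\in C}\ \sum_{c\in C}\ \prod_v|\Gamma_v(c_v,c_v+e_v)|.
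\end{equation}

Fix $v$ and let $s_a=\Gamma_v(a,a)^{1/2}$, so that $s_0=1$ and $\sum_{a\ne0}s_a^2\le1$. Define $g_v(0)=1$ and $f_v(a\mid0)=s_a^2$. For $u\ne0$, define
\[
g_v(u)=s_{u'}s_{u''},\qquad f_v(a\mid u)=\mathbf 1(a\in\{u',u''\}),
\]
where $u',u''$ are the other two nonzero elements of $\F^2$. We have $\Gamma_v(0,u)=\Gamma_v(u,0)=0$ for $u\ne0$, and $|\Gamma_v(u',u'')|\le s_{u'}s_{u''}$ by Cauchy--Schwarz. Therefore
\[
|\Gamma_v(a,a+u)|\le g_v(u)\,f_v(a\mid u)\qquad\text{for all }a,u\in\F^2.
\]
Each $f_v(\cdot\mid u)$ satisfies the hypothesis of Lemma~\ref{lem:box}. So does $g_v$, because $\sum_{u\ne0}s_{u'}s_{u''}\le\sum_{a\ne0}s_a^2\le1$. Applying Lemma~\ref{lem:box} to the inner sum of \eqref{eq:two} and then to the outer sum gives $2^{\nu(G)}\cdot2^{\nu(G)}$.
\end{proof}

\subsection{The Pauli Nullity of a Random Graph}

\begin{theorem}\label{thm:nullity}
Let $3/n\le p\le1/2$ and $j=\lceil\max\{10\ln(pn)/p,\ 4\sqrt n\}\rceil$. For $G\sim G(n,p)$,
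\[
\prob[\nu(G)\ge3j]\le2^{2-3j}+2e^{-n}.
\]
\end{theorem}

Call a subspace $L\subseteq\F^P$ \emph{$t$-spread} if $P$ contains $t$ disjoint sets $I_1,\dots,I_t$ of size $j$ such that each projection $L\to\F^{I_i}$ is onto. A subspace that contains a $t$-spread subspace is $t$-spread. Every subspace of dimension at least $j$ is $1$-spread.

\begin{claim}\label{clm:ball}
Let $L\subseteq\F^P$ be $t$-spread, and let $\xi\in\F^P$ have independent Bernoulli$(p)$ entries. Then
\[
\prob[\xi\perp L]\le\exp(-0.4\,j\min\{pt,1\}).
\]
\end{claim}
\begin{proof}
Let $x$ be uniform in $L$, so that each restriction $x_{I_i}$ is uniform. Write $|\cdot|$ for Hamming weight. By H\"older's inequality,
\[
\prob[\xi\perp L]=\EX_\xi\EX_x(-1)^{\xi\cdot x}=\EX_x(1-2p)^{|x|}
\le\prod_{i=1}^t\Big(\EX_x(1-2p)^{t|x_{I_i}|}\Big)^{1/t}
=\Big(\frac{1+(1-2p)^t}{2}\Big)^j.
\]
With $y=\min\{pt,1\}$, we have $(1-2p)^t\le e^{-2y}\le1-0.8y$.
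\end{proof}

For disjoint vertex sets $P,B$ and a set $D$, let $\xi_b\in\F^P$ be the indicator vector of the neighbors of $b\in B$ in $P$. Define
\[
L_P=\ker M(P,D\cap P),\qquad L_{P,B}=\{x\in L_P:\xi_b\cdot x=0\text{ for all }b\in B\}.
\]
If $S=P\cup B$ contains $D$, then $L_{P,B}$ is the space of vectors in $\ker M(S,D)$ that vanish on $B$.

\begin{claim}\label{clm:max}
Suppose $(S,D)$ attains $\nu(G)$. For every partition $S=P\cup B$, we have $\dim L_P-\dim L_{P,B}\le|B|/2$.
\end{claim}
\begin{proof}
Let $\rho=\dim L_P-\dim L_{P,B}$. This is the rank of the map that sends $y\in\F^B$ to the functional $x\mapsto\sum_by_b\,\xi_b\cdot x$ on $L_P$. If $(x,y)\in\F^P\times\F^B$ lies in $\ker M(S,D)$, then $\sum_by_b\xi_b$ is in the image of the symmetric matrix $M(P,D\cap P)$, and hence is orthogonal to $L_P$. So the projection of $\ker M(S,D)$ to $\F^B$ has dimension at most $|B|-\rho$. It follows that
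\[
\nu(G)\le\dim L_{P,B}+|B|-\rho=\dim L_P+|B|-2\rho\le\nu(G)+|B|-2\rho.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:cases}
Suppose $\dim\ker M(S,D)\ge3j$, and let $s=|S|$. There is a partition $S=P\cup B$ such that $L_{P,B}$ is $t$-spread, where either
\begin{enumerate}\itemsep0em
\item[(i)] $|B|=j$ and $t=\lceil s/(2j)\rceil$, or
\item[(ii)] $|B|\ge s/2$ and $t=1$.
\end{enumerate}
\end{claim}
\begin{proof}
Take any $B_0\subseteq S$ of size $j$. The space $K=L_{S\setminus B_0,B_0}$ has dimension at least $2j$. Choose a maximal collection of disjoint $j$-subsets of $S\setminus B_0$ onto each of which $K$ projects surjectively. If there are at least $\lceil s/(2j)\rceil$ of them, then (i) holds with $B=B_0$.

Otherwise their union $P$ has size less than $s/2$. By maximality, the projection of $K$ to the coordinates outside $P$ has dimension less than $j$. So the vectors of $K$ supported in $P$ form a space of dimension greater than $j$. This space lies in $L_{P,S\setminus P}$, and (ii) holds.
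\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nullity}]
Fix disjoint sets $P,B$ with $|P|+|B|=s$, the set $D\cap P$, and a value $t$ as in (i) or (ii). Let $\mathcal E$ be the event that $L_{P,B}$ is $t$-spread and has codimension at most $|B|/2$ in $L_P$. By Claims~\ref{clm:max} and~\ref{clm:cases}, if $\nu(G)\ge3j$ then $\mathcal E$ occurs for some such choice with $s\ge3j$.

To bound $\prob[\mathcal E]$, reveal $G[P]$, which determines $L_P$. Then reveal the independent vectors $\xi_b$ one at a time, each time intersecting the current subspace with $\xi_b^\perp$. Call a step a \emph{stall} if the current subspace is $t$-spread and does not change. On $\mathcal E$, every subspace in this process is $t$-spread, so there are at least $|B|/2$ stalls. Claim~\ref{clm:ball} bounds the probability of a stall given the past. Summing over the possible sets of stalls,
\[
\prob[\mathcal E]\le2^{|B|}\exp\big(-0.2\,|B|\,j\min\{pt,1\}\big)\le2^{|B|}\big(e^{-pjs/10}+e^{-j^2/5}\big).
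\]
The last step uses $|B|\,j\min\{pt,1\}\ge\min\{pjs/2,\ j^2\}$, which holds in both cases.

For a given $S=P\cup B$, the sum of $2^{|B|}$ over all choices of $B$ and $D\cap P$ is $4^s$. Hence
\[
\prob[\nu(G)\ge3j]\le2\sum_{s\ge3j}\binom ns4^s\big(e^{-pjs/10}+e^{-j^2/5}\big).
\]
We have $e^{-pj/10}\le1/(pn)$ and $ps\ge3pj\ge30$. So $\binom ns4^se^{-pjs/10}\le(4e/(ps))^s\le2^{-s}$, and these terms contribute at most $2^{2-3j}$. The remaining terms contribute at most $2\cdot5^ne^{-16n/5}\le2e^{-n}$.
\end{proof}

\subsection{Details of the Adaptive Lower Bound}

\begin{proposition}\label{prop:family}
For sufficiently large $d\le n$, there is a family $\cF\subseteq\cG_{n,d}$ with $\log|\cF|\ge b_{n,d}-1$ in which every graph has Pauli nullity $O(n\log d/d+\sqrt n)$.
\end{proposition}
\begin{proof}
Take $p=d/(8n)$, and let $j$ be as in Theorem~\ref{thm:nullity}. Let $\cF$ consist of the graphs $G^-$ for which $G$ is typical and $\nu(G)<3j$. These two conditions hold with probability at least $1/2$, so Lemma~\ref{lem:trim} gives the bound on $|\cF|$. The graph $G^-$ is an induced subgraph of $G$ together with $|U|\le n/d$ isolated vertices. Hence $\nu(G^-)\le3j+n/d$.
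\end{proof}

We now recall and prove the main theorem.

\Main*

\begin{proof}
By Lemma~\ref{lem:product}, the family of Proposition~\ref{prop:family} satisfies the hypothesis of Lemma~\ref{lem:count} with $\beta=O(n\log d/d+\sqrt n)$. Also $\log|\cF|=\Omega(nd\log(2n/d))$. Dividing gives the bound.
\end{proof}

\section{Non-Adaptive Single-Copy Measurements}\label{sec:na}

For a uniformly random graph, the fourth moment of an amplitude of $\ket G$ is governed by the three ways of pairing four strings \cite{AS26}. In a sparse graph, different vertices can use different pairings, at a price. For Pauli settings, a price of this kind is estimated by the four-colour count in \cite{DF26}. We absorb it into a mixture of pairings, which allows an arbitrary measurement vector.

We first remove the strings of low weight from the state. Let $\Omega_n=\{z\in\F^n:|z|\ge n/4\}$ and $\kappa=2^{-n}|\Omega_n|\ge1-e^{-n/8}$. Define
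\[
\ket{\psi_G}=|\Omega_n|^{-1/2}\sum_{z\in\Omega_n}(-1)^{e_G(z)}\ket z,\qquad W_G(\phi)=2^n|\ip\phi{\psi_G}|^2.
\]

\begin{lemma}[Fourth Moment]\label{lem:fourth}
Let $d_0\le d\le n$ and $G\sim G(n,p)$ with $p=d/(8n)$. For every unit vector $\phi$ on $n$ qubits, $\EX[W_G(\phi)^2]\le e^{O(n/d)}$.
\end{lemma}

The proof uses the following numerical fact, with the convention $0^0=1$.

\begin{claim}\label{clm:mix}
Let $0<a\le1$. There are countably many probability vectors $\lambda\in\mathbb R^3$, and weights $c_\lambda\ge0$ with $\sum_\lambda c_\lambda\le e^{O(1/a)}$, such that for all integers $n_1,n_2,n_3\ge0$,
\[
e^{-a(n_1n_2+n_1n_3+n_2n_3)}\le\sum_\lambda c_\lambda\,\lambda_1^{n_1}\lambda_2^{n_2}\lambda_3^{n_3}.
\]
\end{claim}
\begin{proof}
We include all permutations of the vectors below, so we may assume $n_1$ is the largest of the three. Let $k=\lfloor an_1/2\rfloor$.
\begin{itemize}\itemsep0em
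\item If $k\le1$, then $n_1+n_2+n_3\le12/a$. Use $\lambda=(\frac13,\frac13,\frac13)$ with weight $3^{12/a}$.
\item If $n_2=n_3=0$, use $\lambda=(1,0,0)$ with weight $1$.
\item Otherwise the left side is at most $e^{-k}e^{-k(n_2+n_3)}$. Since $k\ge2$, we have $(1-2e^{-k})^{n_1}\ge\exp(-6(k+1)e^{-k}/a)\ge e^{-3/a}$. Use $\lambda=(1-2e^{-k},e^{-k},e^{-k})$ with weight $e^{3/a-k}$.
\end{itemize}
The weights sum to $e^{O(1/a)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourth}]
Put $f(z)=|\ip z\phi|$. Given $z_1,\dots,z_4$, let $h_v=(z_1(v),\dots,z_4(v))\in\F^4$, and let $N$ be the number of unordered pairs $u\ne v$ with $h_u\cdot h_v=1$. Since $\sum_ie_G(z_i)\equiv\sum_{uv\in E(G)}h_u\cdot h_v\pmod 2$,
\begin{equation}\label{eq:fourth}
\EX[W_G(\phi)^2]\le\kappa^{-2}\sum_{z_1,\dots,z_4\in\Omega_n}e^{-2pN}\prod_{i=1}^4f(z_i).
\end{equation}

\emph{Bounding $N$.} The vectors of even weight are $0000$, $1111$, and the three classes $\{1100,0011\}$, $\{1010,0101\}$, $\{1001,0110\}$. Let $n_1,n_2,n_3$ count the vertices in these classes, and let $n_0$ count the vertices with $h_v$ of odd weight. Vectors from different classes have inner product $1$.

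Suppose $n_0\le n/8$. For an odd vertex $u$ there is an index $i$ such that $h_u\cdot h_v=z_i(v)$ for all even vertices $v$. As $|z_i|\ge n/4$, at least $n/8$ even vertices have $h_u\cdot h_v=1$. Suppose instead that $n_0>n/8$. There are eight odd vectors, so at least $n_0(n_0/8-1)/2\ge n_0n/256$ pairs of vertices have the same odd vector. In both cases,
\[
N\ge n_1n_2+n_1n_3+n_2n_3+n_0n/256.
\]

\emph{Passing to a product weight.} Apply Claim~\ref{clm:mix} with $a=2p$, and let $\eta=e^{-d/1024}$. Then \eqref{eq:fourth} is at most $\kappa^{-2}\sum_\lambda c_\lambda\Sigma_\lambda$, where
\[
\Sigma_\lambda=\sum_{z_1,\dots,z_4\in\F^n}\ \prod_if(z_i)\prod_v\omega(h_v),\qquad
\omega=\sum_{i=1}^3\lambda_i\mathbf 1_{J_i}+\eta\sum_{h\text{ odd}}\mathbf 1_{\{h\}},
\]
and $J_i$ is the $i$-th class together with $0000$ and $1111$.

Expand $\prod_v\omega(h_v)$ by choosing one indicator at each vertex. We claim that the sum over $z_1,\dots,z_4$ for each choice is at most $1$. The vertices assigned a single odd vector restrict the four copies of $f$ to functions $f_1,\dots,f_4$ of $\ell_2$-norm at most $1$. The indicator of $J_i$ says that the four bits are equal in pairs, according to the $i$-th pairing. So the sum has the form
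\[
\sum_{y_1,\dots,y_4}\Big(\sum_xf_1(x,y_1,y_3)f_2(x,y_2,y_4)\Big)\Big(\sum_{x'}f_3(x',y_1,y_4)f_4(x',y_2,y_3)\Big).
\]
By Cauchy--Schwarz, each bracket has $\ell_2$-norm at most $1$ as a function of $(y_1,\dots,y_4)$. A second application proves the claim.

Thus $\Sigma_\lambda\le(1+8\eta)^n\le e^{O(n/d)}$. Since $1/a=4n/d$, the lemma follows.
\end{proof}

\NonAdaptive*

\begin{proof}
Run the learner on $\ket{G^-}$, where $G\sim G(n,d/(8n))$. By averaging, fix its coins so that it succeeds with probability at least $2/3$. We may assume that it uses $T\le n^3$ copies and that all POVM elements have rank one. Replacing each copy by $\ket{\psi_{G^-}}$ changes the success probability by at most $\sqrt{1-\kappa^T}\le0.05$.

Consider one measurement, with elements $2^nq(o)\ket{\phi_o}\bra{\phi_o}$. Its outcome has law $q(o)W_{G^-}(\phi_o)$. The states $\psi_G$ and $\psi_{G^-}$ differ by a diagonal unitary acting on the set $U'$ of endpoints of deleted edges, and $|U'|\le2Y$. This unitary equals $\sum_{R\subseteq U'}u_RZ^R$ with $\sum_R|u_R|^2=1$. Applying Cauchy--Schwarz twice,
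\[
W_{G^-}(\phi)^2\le2^{|U'|}\sum_{R\subseteq U'}W_G(Z^R\phi)^2\le(2d)^{2Y}\sum_{R\subseteq[n]}d^{-|R|}\,W_G(Z^R\phi)^2.
\]
By Jensen's inequality and Lemmas~\ref{lem:trim} and~\ref{lem:fourth}, the expected relative entropy of the outcome with respect to $q$ is at most
\[
\EX\log\sum_oq(o)W_{G^-}(\phi_o)^2\le2\,\EX[Y]\log(2d)+n\log(1+1/d)+O(n/d)=O(n/d).
\]

Let $P$ be the joint law of $G$ and the $T$ outcomes. Let $Q$ be the law in which the outcomes are drawn from their distributions $q$, independently of $G$ and of each other. The measurements are fixed in advance, so $D(P\|Q)=O(Tn/d)$. Consider the event that $G$ is typical and the output is $G^-$. By Lemma~\ref{lem:trim}, it has probability at least $1/2$ under $P$ and at most $2^{-b_{n,d}}$ under $Q$. Data processing gives $D(P\|Q)\ge b_{n,d}/2-1$, and the theorem follows.
\end{proof}

\section{Separable Measurements}\label{sec:sep}

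Let $\gamma(G)$ be the maximum of $2^n|\ip\phi G|^2$ over product unit vectors $\phi$. For a separable measurement, $w_G(o)\le\gamma(G)$ for every outcome, so $\chi(G,\mathcal M)\le\gamma(G)$. We bound $\gamma$ by a moment estimate and a net, the method used for dense random graphs in \cite{GHH25}. We apply it to dense blocks placed on top of an arbitrary sparse graph.

\begin{proposition}\label{prop:sep}
For sufficiently large $d\le n$, there is a family $\cF\subseteq\cG_{n,d}$ with $\log|\cF|=\Omega(nd\log(2n/d))$ in which every graph has $\log\gamma(G)=O(n\sqrt{\log d/d})$.
\end{proposition}
\begin{proof}
Let $s=\lfloor d/2\rfloor$, and split $[n]$ into at most $4n/d$ blocks of size at most $s$. Let $R$ be a uniformly random graph all of whose edges lie inside blocks. Fix $H\in\cG_{n,s}$, and let $G=R\triangle H\in\cG_{n,d}$.

\emph{Moments.} Fix an integer $k\ge1$ and a product unit vector $\phi=\bigotimes_v(\alpha_v\ket0+\beta_v\ket1)$. Let $w(\phi)=2^n|\ip\phi G|^2$. Expand $w(\phi)^k$ as a sum over $2k$ strings, and record their bits at $v$ as $h_v\in\F^{2k}$. Averaging over $R$ removes every term except those in which $h_u\cdot h_v=0$ for all distinct $u,v$ in the same block. Hence
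\[
\EX_R[w(\phi)^k]\le\prod_{\text{blocks }B}\ \sum_{\substack{(h_v)_{v\in B}\\\text{pairwise orthogonal}}}\ \prod_{v\in B}f_v(h_v),\qquad f_v(h)=|\alpha_v|^{2k-|h|}|\beta_v|^{|h|}.
\]

Consider one block. The vectors $h_v$ of odd weight are orthonormal, so there are at most $2k$ of them. Their positions can be chosen in at most $d^{2k}$ ways, and each contributes at most $\sum_hf_v(h)\le2^k$. The vectors of even weight span a self-orthogonal code, which lies in one of at most $2^{2k^2}$ self-dual codes $\mathcal C$. The complement of an information set of $\mathcal C$ is an information set of $\mathcal C^\perp=\mathcal C$. Splitting $h$ along these two sets and applying Cauchy--Schwarz gives
\[
\sum_{h\in\mathcal C}f_v(h)\le(|\alpha_v|^2+|\beta_v|^2)^k=1.
\]
Therefore $\EX_R[w(\phi)^k]\le(d^{2k}2^{4k^2})^{4n/d}$.

\emph{A net.} Take a $(1/d)$-net of the unit sphere of $\mathbb C^2$ with at most $(3d)^4$ points. Every unit vector is a series in net points whose coefficients have absolute sum at most $(1-1/d)^{-1}$. By multilinearity, $\gamma(G)$ is at most $(1-1/d)^{-2n}$ times the maximum of $w$ over products of net points. By Markov's inequality, with probability at least $1/2$ the sum of $w^k$ over these products is at most twice its mean. In that case
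\[
\log\gamma(G)=O\Big(\frac{n\log d}{k}+\frac{n\log d}{d}+\frac{nk}{d}\Big),
\]
which is $O(n\sqrt{\log d/d})$ for $k=\lceil\sqrt{d\log d}\rceil$.

\emph{Counting.} At least half of all pairs $(R,H)$ give such a graph $G$, and for each $R$ a given $G$ arises from at most one $H$. So there are at least $|\cG_{n,s}|/2$ such graphs. By Lemma~\ref{lem:trim}, $\log|\cG_{n,s}|\ge b_{n,s}-1$.
\end{proof}

\Separable*

\begin{proof}
Apply Lemma~\ref{lem:count} to the family of Proposition~\ref{prop:sep}, with $\beta=O(n\sqrt{\log d/d})$.
\end{proof}

\section{Regular Graphs}\label{sec:reg}

We make the hard graphs regular by attaching a known gadget to each vertex. Measuring a vertex together with its gadget amounts to a single-qubit POVM on that vertex, which our bounds already allow.

\Regular*

\begin{proof}
Let $m=\lfloor n/(4d)\rfloor$. Then $m\ge d^2/5$ and $\log(m/d)=\Theta(\log n)$. Take the family in $\cG_{m,d-1}$ given by Proposition~\ref{prop:family} for the first bound, or by Proposition~\ref{prop:sep} for the second. Keep only the graphs with the most common degree sequence. This divides the size by at most $d^m$, so the remaining family $\cF$ has $\log|\cF|=\Omega(md\log n)$. The modifications below depend only on the degree sequence, so they are the same for all $G\in\cF$.

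\emph{Making the degrees even.} Split $[m]$ into $r=\lceil m/(d-2)\rceil$ groups of size at most $d-2$. Add a new vertex $x_i$ adjacent to the odd-degree vertices of group $i$. Join $x_i$ to $x_{i+1}$ if the first $i$ groups contain an odd number of odd-degree vertices. In the resulting graph $G'$, all degrees are even and at most $d$.

We have $\nu(G')\le\nu(G)+r$, by restricting to kernel vectors that vanish on the new vertices. We also have $\gamma(G')\le2^r\gamma(G)$. To see this, expand the overlap over the $2^r$ values of the new qubits. Each value applies $Z$ operators to the old qubits, which preserves product states, and the coefficients have absolute sum at most $2^{r/2}$. Since $r=O(m/d)$ and $\sqrt m=O(m/d)$, we get $\nu(G')=O(m\log d/d)$ in the first case and $\log\gamma(G')=O(m\sqrt{\log d/d})$ in the second.

\emph{Attaching gadgets.} Let $v$ be a vertex of $G'$, and let $\delta=d-\deg_{G'}(v)$, which has the parity of $d$.
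\begin{itemize}\itemsep0em
\item If $d$ is even, take a new $K_{d+1}$ and delete a matching that covers $\delta$ vertices.
\item If $d$ is odd, take a new $K_{d+2}$ and delete a path with $\delta$ interior vertices, together with a perfect matching on the $d-\delta$ vertices off the path.
\end{itemize}
The gadget has $\delta$ vertices of degree $d-1$, and all others have degree $d$. Join those $\delta$ vertices to $v$. Doing this for every $v$ gives a $d$-regular graph on at most $(m+r)(d+3)\le n/2$ vertices. Since $nd$ is even, the unused vertices carry a $d$-regular graph. Add a fixed one and count it as part of the gadget of vertex $1$. Call the result $G^+$.

\emph{Simulating the learner.} Distinct gadgets are not adjacent, so $\ket{G^+}=V\ket{G'}$ with $V=\bigotimes_vV_v$. Here $V_v$ is the fixed isometry that prepares the gadget of $v$ and applies controlled-$Z$ gates between $v$ and its new neighbors. Measuring $\{E_o\}$ on $\ket{G^+}$ is the same as measuring $\{V^\dagger E_oV\}$ on $\ket{G'}$.

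This transformation preserves product measurements and separable measurements. It also preserves our class of Pauli measurements with feed-forward: $V_v$ is a Clifford isometry, so $V_v^\dagger$ maps a product of Pauli eigenvectors to a multiple, possibly zero, of a Pauli eigenvector. A learner for $d$-regular graphs therefore gives a learner for $\{G':G\in\cF\}$ in the same model, with the same number of copies. Lemmas~\ref{lem:count} and~\ref{lem:product}, and the bound $\chi\le\gamma$, complete the proof.
\end{proof}

\section{Conclusion and Open Questions}

For product measurements on sparse graph states, the number of copies must grow nearly quadratically with the degree, whether or not the learner is adaptive. Without adaptivity, the order of the copy complexity is now known for all single-copy measurements and all maximum degrees.

A factor of $\log d$ remains in the adaptive case, and a better estimate of the nullity will not remove it. Every independent set gives a zero principal submatrix, and $G(n,p)$ has independent sets of size $\Omega(\log(pn)/p)$ \cite{Fri90}. So Theorem~\ref{thm:nullity} is optimal up to a constant when $pn\le\sqrt n$. To improve the bound on these graphs, one would have to show that the learner cannot find such sets early.

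\begin{question}[The last logarithm]
Do adaptive product measurements need $\Omega(d^2\log n)$ copies when $d\le n^{1/3}$?
\end{question}

For feed-forward between arbitrary single-qubit measurements, the exponent of $d$ lies between $3/2$ and $2$. For adaptive entangled measurements of single copies, we know nothing beyond $\Omega(d\log n)$.

\begin{question}[Stronger adaptive measurements]
Does the nearly quadratic lower bound hold for adaptive separable measurements? Does it hold for all adaptive single-copy measurements when $d$ is much smaller than $n$?
\end{question}

\end{document}
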